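# A short self-contained proof of the Gaussian to log-normal transition for independent sets in the percolated hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu Roy Chowdhury, Ganguly and Winstein proved that the number of independent sets in the $p$-percolated hypercube has Gaussian fluctuations for $2/3<p<1$, and converges after scaling to a sum of two log-normals at $p=2/3$. We give a short proof from first principles. The container, entropy and cluster expansion estimates behind the original proof are replaced by one induction and elementary counting. Neither the birthday problem nor Stein's method is needed. The argument also reproves the Korshunov–Sapozhenko theorem.

## 1. Introduction

The hypercube $Q_d=\{0,1\}^d$ is bipartite. Its two *sides* $\mathcal E$ and $\mathcal O$ consist of the even and the odd vertices, and each has size $n=2^{d-1}$. Keep each edge independently with probability $p$, call the resulting graph $H$, and let $Z$ be the number of independent sets of $H$. Put
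$$
\mu=\tfrac12(2-p)^d,\qquad \sigma^2=\tfrac12\Big(2-\frac{3p}2\Big)^d,\qquad \widehat Z=\frac{Z}{2\cdot 2^n e^{\mu}} .
$$

**Theorem 1** ([BGW1, Theorem 1.1]). *Let $G_1,G_2$ be independent standard normal variables. As $d\to\infty$, the following limits hold in distribution.*

*(a) For fixed $p\in(2/3,1)$,*
$$\frac{\widehat Z-1}{\sigma/\sqrt2}\Longrightarrow G_1.$$

*(b) For $p=2/3$,*
$$\widehat Z\Longrightarrow \frac{e^{-1/4}}{2}\Big(e^{G_1/\sqrt2}+e^{G_2/\sqrt2}\Big).$$

The arXiv statement of (b) has $2^{3/2}$ in place of the denominator $2$. This is a misprint: the proof in [BGW1, §2.5] also gives $2$, the value for which the limit has mean one.

### Previous work

For $p=1$, Korshunov and Sapozhenko [KoS] proved that $Z\sim2\sqrt e\,2^n$. The standard proof uses Sapozhenko's container lemma [S] (see Galvin [G]). That lemma approximates a set in two stages and then reconstructs it by a case analysis.

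Kronenberg and Spinka [KS] computed the moments of $Z$ for $p<1$. They proved that $(\widehat Z-1)/\sigma$ is tight for $p\ge2/3$, and obtained a central limit theorem when $p\to1$ not too quickly. Their proof combines Sapozhenko's containers with entropy estimates of Peled and Spinka and a cluster expansion.

The proof of Theorem 1 in [BGW1] imports Lemma 3.4, Theorem 4.1 and Lemma 4.16 of [KS]. It then solves a non-uniform birthday problem by the Stein–Chen method, and proves a joint central limit theorem by Stein's method. The sequel [BGW2] also proceeds through polymer models. It approximates $Z$ in probability within a factor $1+o(1)$ for all $p>0.465$, and the products $P_X$ used below appear there. Part (a) requires the finer relative error $o(\sigma)$.

The sharper container lemmas of [JMP] and [GKSW] retain Sapozhenko's approximation scheme. Hadas and Peled [HP] prove long-range order on the unpercolated cube by an entropy method, in a much wider range of fugacities but not to the precision needed here.

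### What is new

The proof below uses no result from these papers. Apart from elementary estimates, it needs only Lyapunov's central limit theorem and Harris's inequality [H], which says that two decreasing events in a product measure are nonnegatively correlated. There are three simplifications.

1. **One induction replaces the container and entropy machinery** (Lemma 4). We branch on a vertex of maximum degree, as Kleitman and Winston [KW] do, and bound the recursion by an explicit function of one variable. The percolation is averaged out one vertex at a time. Potential functions are a standard tool for branching algorithms [FGK], but to my knowledge this proof of a Sapozhenko-type bound is new even for $p=1$.
2. **A deterministic two-sided bound on $Z$ replaces the cluster expansion and the birthday problem** (Lemma 6). We measure a set by its neighbourhood in $H$ rather than by its closure in $Q_d$. The configurations that needed a separate entropy argument in [KS] are then handled by one binomial estimate.
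3. **One covariance bound replaces Stein's method**, through an inequality of Newman [N] whose short proof is included. Parts (a) and (b) follow from the same formula.

## 2. Notation and the product formula

Throughout, $p\in[2/3,1]$ is fixed and $d$ is large. We write $o_P(b)$ for a random variable whose ratio to $b$ tends to $0$ in probability, and $O_P(b)$ if the ratio is tight.

For a subset $A$ of one side, let $N(A)$ and $N_H(A)$ be its neighbourhoods in $Q_d$ and in $H$. For a vertex $v$ and a side $X$, put
$$
w(A)=2^{-|N_H(A)|},\qquad \varphi_v=2^{-\deg_H(v)},\qquad P_X=\prod_{v\in X}(1+\varphi_v).
$$
Distinct vertices of one side meet disjoint sets of edges, so their neighbourhoods in $H$ are independent. With $a_k=1-p+p2^{-k}$ we have
$$
\mathbb E\varphi_v^k=a_k^d,\qquad \mu=na_1^d,\qquad \sigma^2=na_2^d\le\tfrac12 .
$$
Our error scale is
$$
\varepsilon=na_1^{2d}\exp(d^{3/4}).
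$$
Since $1/2\le a_1\le2/3$, we have $\varepsilon\to0$ and $\varepsilon\ge2^{-d}$.

**Theorem 2.** *For fixed $p\in[2/3,1]$,*
$$
Z=2^n(P_{\mathcal E}+P_{\mathcal O})\,(1+o_P(\varepsilon)).
$$

For $p=1$ we have $P_X=(1+2^{-d})^n\to\sqrt e$, so this contains the Korshunov–Sapozhenko theorem. We prove Theorem 2 in Sections 3 and 4, and deduce Theorem 1 in Section 5.

## 3. Counting sets with a given neighbourhood size

We need a standard weak form of Harper's vertex-isoperimetric inequality. For completeness we prove it, by an induction like that of Christofides, Ellis and Keevash [CEK].

**Lemma 3.** *If $S\subseteq\mathcal E$ and $|N(S)|\le g\le0.9n$, then $g-|S|\ge g/(11\sqrt d)$.*

*Proof.* Let $T\subseteq\{0,1\}^m$ have density $t$, and put $u=t(1-t)\le 1/4$. Let $\partial T$ be the set of vertices outside $T$ with a neighbour in $T$. We claim that $\partial T$ has density at least $u/\sqrt m$.

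This is clear for $m=1$. For $m\ge2$, let the two sections of $T$ along the last coordinate have densities $t\pm\delta$, with $\delta\ge0$. The edges in the last direction show that $\partial T$ has density at least $\delta$. So we may assume $\delta<u/\sqrt m$, and hence $\delta^2\le u/(4m)$. By induction applied to the two sections, $\partial T$ has density at least
$$
\frac{u-\delta^2}{\sqrt{m-1}}\ge \frac{u\,(1-\frac1{4m})}{\sqrt{m-1}}\ge\frac u{\sqrt m}.
$$

Deleting the last coordinate identifies each side of $Q_d$ with $\{0,1\}^{d-1}$, and turns $N(S)$ into $S\cup\partial S$. Thus $|S|\le0.9n$, and the claim gives $g\ge|S|\big(1+\frac1{10\sqrt d}\big)$. Hence $g-|S|\ge g/(10\sqrt d+1)$. ∎

The next lemma is the main step.

**Lemma 4.** *For every deterministic set $U\subseteq\mathcal E$ and every integer $0\le g\le0.9n$,*
$$
\mathbb E\,\#\{A\subseteq U:\ |N_H(A)|=g\}\le 2^g\exp\Big(\frac{6|U|}{d^{2/3}}-\frac g{200\sqrt d}\Big).
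$$

*Proof.* We may assume $s=|U|\ge1$. For $S\subseteq U$ and $F\subseteq\mathcal O$, let
$$
M(S,F)=\mathbb E\,\#\{A\subseteq S:\ |F\cup N_H(A)|=g\}.
$$
Think of $S$ as the undecided vertices and $F$ as the neighbours found so far. Define
$$
\theta(x)=\begin{cases}0.6,&x\le0,\\ \min\big\{0.6,\ 2\big(\tfrac{s}{dx}\big)^{2/3}\big\},&x>0,\end{cases}
\qquad \psi(x)=\int_0^x\theta(y)\,\mathrm dy .
$$
With $K=2^ge^{-g/(200\sqrt d)}$, we prove by induction on $|S|$ that for all $F$,
$$
M(S,F)\le Ke^{\psi(x)},\qquad\text{where } x=|S|-|F|. \tag{1}
$$
The lemma is the case $S=U$, $F=\varnothing$, because $\psi(s)\le6sd^{-2/3}$.

*Case 1: $N(S)\subseteq F$.* This includes $S=\varnothing$. Here $F\cup N_H(A)=F$ for every $A\subseteq S$, so $M(S,F)=0$ unless $|F|=g$. If $|F|=g$, Lemma 3 gives $x\le-g/(11\sqrt d)$. Since $\ln2-0.6>11/200$,
$$
M(S,F)=2^{g+x}=2^ge^{(\ln2-0.6)x}e^{\psi(x)}\le Ke^{\psi(x)}.
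$$

*Case 2: $N(S)\not\subseteq F$.* Choose $v\in S$ to maximize $\Delta=|N(v)\setminus F|$. This choice does not depend on $H$. Of the $d|S|$ edges of $Q_d$ at $S$, at most $d|F|$ end in $F$. Therefore
$$
\Delta\ge\max\{1,\ dx/s\}. \tag{2}
$$
Split the count according to whether $v\in A$. As $N_H(v)$ is independent of the edges at $S\setminus\{v\}$,
$$
M(S,F)=M(S\setminus\{v\},F)+\mathbb E\,M\big(S\setminus\{v\},\,F\cup N_H(v)\big).
$$
In the first term $x$ drops by $1$. In the second it drops by $1+\xi$, where $\xi\sim\mathrm{Bin}(\Delta,p)$.

Write $\tau=\theta(x)$. The function $\theta$ is nonincreasing, so $\psi(x-j)\le\psi(x)-j\tau$ for all $j\ge0$. The induction hypothesis gives
$$
M(S,F)\le Ke^{\psi(x)}\,e^{-\tau}\big(1+(1-p+pe^{-\tau})^\Delta\big).
$$
Also $1-p+pe^{-\tau}\le\frac13+\frac23e^{-\tau}\le e^{-\tau/2}$, because $\frac13+\frac23z^2\le z$ for $z\in[\frac12,1]$. So it remains to check that
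$$
1+e^{-\tau\Delta/2}\le e^{\tau}.
$$
If $\tau=0.6$, this holds because $\Delta\ge1$ and $1+e^{-0.3}<1.8<e^{0.6}$. Otherwise $x>0$ and $\tau=2(s/(dx))^{2/3}$, so (2) gives $\tau^3\Delta^2\ge8$. Using $e^y\ge y^2/2$ for $y>0$, we get
$$
e^{-\tau\Delta/2}\le\frac8{\tau^2\Delta^2}\le\tau\le e^\tau-1 .
$$
This proves (1). ∎

## 4. Proof of the product formula

For $r\in\{2,4\}$, call a nonempty subset of one side *$r$-linked* if it becomes connected when vertices at Hamming distance at most $r$ are joined. An $r$-linked set of size $k$ is traced out by a walk of $2(k-1)$ steps around a spanning tree, with at most $d^r$ choices per step. Summing $nd^{2r(k-1)}$ over $k\le m$ shows that
$$
\text{each side has at most } nd^{2rm}\ \ r\text{-linked subsets of size at most } m. \tag{3}
$$

For a side $X$, let $R_X$ be the sum of $w(A)$ over all 2-linked $A\subseteq X$ with $|A|\ge2$ and $|N_H(A)|\le0.9n$.

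**Lemma 5.** $R_X=o_P(\varepsilon)$.

*Proof.* By symmetry take $X=\mathcal E$. We use twice that two distinct vertices of $Q_d$ have at most two common neighbours.

*Sets of size $k\le d^{2/3}$.* Here $|N(A)|\ge kd-2\binom k2\ge k(d-d^{2/3})$. Each vertex of $N(A)$ lies in $N_H(A)$ independently with probability at least $p$, so $\mathbb Ew(A)\le a_1^{|N(A)|}$. By (3), the expected contribution of these sets to $R_X$ is at most
$$
n\sum_{k\ge2}\big(d^4a_1^{\,d-d^{2/3}}\big)^k\le 2nd^8\,4^{d^{2/3}}a_1^{2d}=o(\varepsilon).
$$

*Larger sets.* Let $\mathcal D$ be the event that $H$ has minimum degree at least $d/20$. Since $a_3\le5/12$, Markov's inequality for $\varphi_v^3$ and a union bound give
$$
\mathbb P(\mathcal D^c)\le2^d\,8^{d/20}\,(5/12)^d\le0.93^d.
$$
Suppose that $\mathcal D$ holds. Let $A$ be 2-linked with $|A|>d^{2/3}$, and put $g=|N_H(A)|$. Counting edges gives $|A|\le20g$. Considering just $k=\lceil d^{2/3}\rceil$ vertices of $A$ gives $g\ge kd/20-k^2\ge d^{8/5}$.

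As in the first step of Sapozhenko's method, we locate $A$ using a small cover. Select each vertex of $N_H(A)$ independently with probability $20(\ln d)/d$. A given vertex of $A$ has no selected neighbour with probability at most $1/d$. Add one neighbour for each such vertex. The resulting set has expected size at most $20g(\ln d)/d+20g/d$. Hence there is a set $Y$ with
$$
Y\subseteq N(A),\qquad A\subseteq N(Y),\qquad |Y|\le m_g:=\frac{40g\ln d}{d}.
$$
Since $A$ is 2-linked, the two inclusions imply that $Y$ is 4-linked.

Thus, on $\mathcal D$, the contribution of the larger sets to $R_X$ is at most
$$
\sum_{d^{8/5}\le g\le0.9n}\ \ \sum_{\substack{Y\subseteq\mathcal O\ \text{4-linked}\\ |Y|\le m_g}}2^{-g}\,\#\{A\subseteq N(Y):\ |N_H(A)|=g\}. \tag{4}
$$
Both sums have deterministic ranges, and $|N(Y)|\le dm_g$. By (3) and Lemma 4, the unconditional expectation of (4) is at most
$$
\sum_{d^{8/5}\le g\le0.9n}n\exp\Big(8m_g\ln d+6m_gd^{1/3}-\frac g{200\sqrt d}\Big).
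$$
The two positive terms in the exponent are $O(gd^{-2/3}\ln d)=o(g/\sqrt d)$, uniformly in $g$. So the sum is at most $n^2\exp(-d^{11/10}/300)=o(\varepsilon)$.

Markov's inequality and $\mathbb P(\mathcal D)\to1$ finish the proof. ∎

**Lemma 6.** *For every spanning subgraph $H$ of $Q_d$, with $X$ running over the two sides,*
$$
\sum_XP_X\Big(1-\frac{10}n\sum_{v\in X}\varphi_v\Big)-2^{-0.06n}\ \le\ \frac Z{2^n}\ \le\ \sum_XP_Xe^{R_X}+2^{-0.06n}.
$$

*Proof.* For $A\subseteq X$, exactly $2^nw(A)$ independent sets $I$ satisfy $I\cap X=A$. Call a vertex set *sparse* if it has at most $n/10$ vertices on each side. The standard binomial estimate $\sum_{j\le n/10}\binom nj\le2^{0.47n}$ shows that there are at most $2^{0.94n}$ sparse sets.

*Upper bound.* An independent set $I$ that is not sparse has more than $n/10$ vertices on some side. If $X$ is the other side, these vertices lie outside $N_H(I\cap X)$, so $|N_H(I\cap X)|\le0.9n$. It therefore suffices to show that
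$$
\sum_{A\subseteq X:\ |N_H(A)|\le0.9n}w(A)\le P_Xe^{R_X}.
$$
The maximal 2-linked subsets of $A$ partition $A$ and have disjoint neighbourhoods, so $w(A)$ is the product of their weights. Hence the sum is at most $\prod_B(1+w(B))$, taken over all 2-linked $B\subseteq X$ with $|N_H(B)|\le0.9n$. The singletons contribute at most $P_X$ to this product, and the other sets contribute at most $e^{R_X}$.

*Lower bound.* For each side $X$, count the independent sets with $|I\cap X|\le n/10$. Only sparse sets are counted twice. Since $w(A)\ge\prod_{v\in A}\varphi_v$,
$$
\sum_{A\subseteq X:\ |A|\le n/10}w(A)\ \ge\ \sum_{A\subseteq X}\Big(1-\frac{10|A|}n\Big)\prod_{v\in A}\varphi_v
\ =\ P_X\Big(1-\frac{10}n\sum_{v\in X}\frac{\varphi_v}{1+\varphi_v}\Big).
$$
This gives the lower bound. ∎

*Proof of Theorem 2.* We estimate the three error terms in Lemma 6. Lemma 5 gives $e^{R_X}=1+o_P(\varepsilon)$. The nonnegative variable $\frac1n\sum_{v\in X}\varphi_v$ has mean $a_1^d\le2na_1^{2d}=o(\varepsilon)$, so it is $o_P(\varepsilon)$. Finally, $2^{-0.06n}=o(\varepsilon)$ and $P_X\ge1$. ∎

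## 5. Proof of Theorem 1

Now let $q=1-p>0$. We have $a_2-a_1^2=pq/4>0$ and
$$
64\,(2a_2^3-a_3^2)=2(1+3q)^3-(1+7q)^2=1+4q+5q^2+54q^3>0.
$$
These two inequalities give, respectively,
$$
\varepsilon=o(\sigma^2),\qquad na_3^d=o(\sigma^3). \tag{5}
$$
Put $\ell_v=\ln(1+\varphi_v)$, and define $W_X$ by
$$
\ln P_X=\sum_{v\in X}\ell_v=\mu-\frac{\sigma^2}2+\sigma W_X .
$$
We show that $(W_{\mathcal E},W_{\mathcal O})\Rightarrow(G_1,G_2)$.

**Each $W_X$ is asymptotically normal.** The variables $\ell_v$, $v\in X$, are independent and identically distributed. They satisfy
$$
0\le\ell_v\le\varphi_v\le1,\qquad \ell_v=\varphi_v-\tfrac12\varphi_v^2+O(\varphi_v^3),\qquad \ell_v^2=\varphi_v^2+O(\varphi_v^3).
$$
By (5) and $\sigma\le1$,
$$
\begin{aligned}
\mathbb E\ln P_X&=\mu-\sigma^2/2+O(na_3^d)=\mu-\sigma^2/2+o(\sigma),\\
\operatorname{Var}\ln P_X&=\sigma^2+O(na_3^d+na_1^{2d})=(1+o(1))\sigma^2,\\
\sum_{v\in X}\mathbb E|\ell_v-\mathbb E\ell_v|^3&\le8na_3^d=o(\sigma^3).
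\end{aligned}
$$
The last line is Lyapunov's condition, so $W_X\Rightarrow G_1$.

**The two sides are asymptotically independent.** For $u\in\mathcal E$ and $v\in\mathcal O$, the variables $\ell_u$ and $\ell_v$ are independent unless $uv$ is an edge of $Q_d$. In that case, ignoring the common edge gives $\operatorname{Cov}(\ell_u,\ell_v)\le\mathbb E\varphi_u\varphi_v\le a_1^{2d-2}$. Hence
$$
\operatorname{Cov}(W_{\mathcal E},W_{\mathcal O})\le nd\,a_1^{2d-2}/\sigma^2\le\varepsilon/\sigma^2\to0 .
$$
We now follow Newman [N]. Both $W_{\mathcal E}$ and $W_{\mathcal O}$ decrease when edges are added to $H$. By Harris's inequality,
$$
C(x,y):=\operatorname{Cov}\big(\mathbf 1\{W_{\mathcal E}>x\},\mathbf 1\{W_{\mathcal O}>y\}\big)\ge0 .
$$
For each $d$ the $W_X$ are bounded, say by $T$. For smooth $f$ we can write $f(W_X)=f(-T)+\int_{-T}^Tf'(x)\mathbf 1\{W_X>x\}\,\mathrm dx$. This gives Hoeffding's identity: for smooth complex-valued $f$ and $h$,
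$$
\mathbb E\big[f(W_{\mathcal E})h(W_{\mathcal O})\big]-\mathbb Ef(W_{\mathcal E})\,\mathbb Eh(W_{\mathcal O})=\iint f'(x)h'(y)\,C(x,y)\,\mathrm dx\,\mathrm dy .
$$
Taking $f$ and $h$ to be the identity shows that $\iint C=\operatorname{Cov}(W_{\mathcal E},W_{\mathcal O})$. Taking exponentials then shows that, for all real $s$ and $t$,
$$
\big|\mathbb Ee^{isW_{\mathcal E}+itW_{\mathcal O}}-\mathbb Ee^{isW_{\mathcal E}}\,\mathbb Ee^{itW_{\mathcal O}}\big|\le|st|\operatorname{Cov}(W_{\mathcal E},W_{\mathcal O})\to0 .
$$
Thus $(W_{\mathcal E},W_{\mathcal O})\Rightarrow(G_1,G_2)$.

**Conclusion.** By Theorem 2 and (5),
$$
\widehat Z=\big(1+o_P(\sigma^2)\big)\,\frac{e^{-\sigma^2/2}}2\,\big(e^{\sigma W_{\mathcal E}}+e^{\sigma W_{\mathcal O}}\big).
$$
If $p=2/3$, then $\sigma^2=1/2$ for every $d$, and (b) follows. If $p>2/3$, then $\sigma\to0$, and expanding the exponentials gives
$$
\frac{\widehat Z-1}{\sigma/\sqrt2}=\frac{W_{\mathcal E}+W_{\mathcal O}}{\sqrt2}+O_P(\sigma).
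$$
This proves (a) and completes the proof of Theorem 1. ∎

## 6. Two complements

Nothing in this section is used above.

**The minority side.** Theorem 2 also gives the structural result [BGW1, Theorem 1.2].

**Corollary 7.** *Fix $p\in[2/3,1)$. Given $H$, let $I$ be a uniformly random independent set. The total variation distance between the conditional law of $\min_X|I\cap X|$ and $\mathrm{Poisson}(\mu)$ is $o_P(1)$.*

*Proof.* We use essentially the sampler of [BGW1]. Given $H$, choose a side $X$ with probability proportional to $P_X$. Put each $v\in X$ into $A$ independently with probability $\pi_v=\varphi_v/(1+\varphi_v)$. Let $B$ be a uniformly random subset of the other side that avoids $N_H(A)$.

Since $\prod_{v\in A}\varphi_v\le w(A)$, every triple $(X,A,B)$ has probability at most
$$2^{-n}/(P_{\mathcal E}+P_{\mathcal O})=(1+o_P(1))/Z.$$
Averaging also over $H$, we have $\mathbb E|A|\le2\mu=o(n/d)$. So $|N_H(A)|=o_P(n)$, and $|A|<|B|$ has conditional probability $1-o_P(1)$. On this event the independent set $A\cup B$ determines the triple. Hence the law of $A\cup B$ is within $o_P(1)$ of uniform, and it suffices to study $|A|$.

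By Barbour and Hall [BH], a sum of independent Bernoulli$(\pi_v)$ variables with total mean $\nu$ is within total variation distance $\sum\pi_v^2/\nu$ of $\mathrm{Poisson}(\nu)$. On either side, Markov's and Chebyshev's inequalities give $\sum\pi_v^2\le\sum\varphi_v^2=O_P(1)$ and $\nu=\mu+O_P(1)$, while $\mu\to\infty$. Finally, the standard Hellinger bound shows that $\mathrm{Poisson}(\nu)$ and $\mathrm{Poisson}(\mu)$ are within $|\sqrt\nu-\sqrt\mu|=o_P(1)$. ∎

**General fugacity.** Theorem 1 concerns fugacity $\lambda=1$. An extension to every $\lambda>\sqrt2-1$ is also asserted in [BGW1]. We do not claim it, and its Gaussian part needs a further restriction. Take $\lambda=9$ and $p=0.9$, which lie in the asserted range. The constants of [BGW1] are then $\mu_\lambda=\frac92(0.38)^d$ and $\sigma_\lambda^2=\frac{81}2(0.218)^d$, so $\mu_\lambda=o(\sigma_\lambda)$. The partition function is always at least $2\cdot10^n-1$. After division by $2\cdot10^ne^{\mu_\lambda}$ it is therefore at least $1-o(\sigma_\lambda)$, which rules out Gaussian fluctuations about $1$ at scale $\sigma_\lambda$.
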